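\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ii}{\mathbf{i}}

\title{The Sixth Painlev\'e Equation and the Hamiltonization Problem for Class B Bianchi Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Einstein equations of the class B Bianchi cosmologies do not follow from the reduced action. We decide whether they are Hamiltonian for some other symplectic form that can be written using algebraic operations, exponentials and quadratures. Type V, which is known to be Hamiltonian, is left aside. The non-exceptional vacuum equations admit such a form if and only if the type is III, and in that case we give it explicitly. With a cosmological constant, or with a non-tilted non-stiff perfect fluid, no non-exceptional model admits one. Neither does the exceptional vacuum model of type $\mathrm{VI}_{-1/9}$.
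\end{abstract}

\section{Introduction and Outline}

A Bianchi cosmology is of class B when its symmetry group is not unimodular \cite{EllisMacCallum}. For these models, substituting the homogeneous metric into the Einstein--Hilbert action gives wrong field equations. This observation goes back to \cite{Hawking,MacCallumTaub} and is the standard example of the failure of symmetric criticality \cite{FelsTorre}. The corrected formalisms of \cite{Sneddon,Jantzen,RyanWaller} retain non-potential forces, or are Hamiltonian for only some of the variables. True Hamiltonians are known for type V and for special subfamilies of type $\mathrm{VI}_h$, see \cite{UJR}. Class B continues to be left out of the canonical quantization of homogeneous models \cite{TKS}.

The failure of the reduced action is a statement about the canonical symplectic form. It leaves open whether the correct equations are Hamiltonian for a different form, possibly after a change of time. This is the \emph{Hamiltonization problem} for class B, and to our knowledge it has not been answered. Some restriction on the form is needed, since near a regular point one can always be manufactured from the solutions of the equations. We ask that its coefficients be \emph{Liouvillian}, that is, expressible by algebraic operations, exponentials and quadratures. They may be singular or multivalued, and may depend on the velocities.

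In this paper we solve the problem in this sense. For class B groups other than type V we prove the following.
\begin{enumerate}
\item The non-exceptional vacuum equations can be Hamiltonized if and only if the type is III (theorem \ref{T:vacuum}).
\item With a nonzero cosmological constant, or with a non-tilted fluid of pressure $(\gamma-1)\mu$, $0<\gamma<2$, no non-exceptional model can be Hamiltonized. This includes type III (theorem \ref{T:source}).
\item The exceptional vacuum model $\mathrm{VI}_{-1/9}$ cannot be Hamiltonized (theorem \ref{T:source}).
\end{enumerate}

The closest earlier results are the reductions of the vacuum equations of types III, IV and $\mathrm{VII}_h$ to the sixth Painlev\'e equation by Christodoulakis and Terzis \cite{CT1,CT2,CT3}. They imply that the dynamics becomes Hamiltonian when the overall scale of the metric is discarded. The obstruction that we find lies in the scale. Its logarithm is given by a quadrature, and we show that Hamiltonization forces this quadrature to be a multiple of the action, up to an elementary function. Relations between actions and Painlev\'e tau functions are studied in \cite{ItsProkhorov}. Here we determine exactly when the relation that we need holds, in terms of the affine root system $D_4$. The condition amounts to factoring $3$ over the integers, and this singles out type III.

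The paper is arranged as follows. Section \ref{S:background} contains the equations and the definitions. In section \ref{S:reduction} we show that a Hamiltonian structure produces an algebraic invariant hyperplane field on a four-dimensional reduced space. Section \ref{S:painleve} concerns the Painlev\'e equation alone. The vacuum models are treated in section \ref{S:vacuum} and the others in section \ref{S:source}. Section \ref{S:final} describes the limits of the results.

\section{Background}
\label{S:background}

\subsection*{Class B Cosmologies}

A simply connected class B group has coordinates $(x,w)\in\mathbb{R}\times\mathbb{R}^2$ and an invariant coframe $dx$, $\vartheta=e^{xA}dw$, where $A$ is a real $2\times2$ matrix of trace one. We assume throughout that $A$ is not scalar, which excludes type V. Fix complex numbers $k,\kappa$ with
\[
k^2=1-4\det A,\qquad \kappa^2=k^2+3.
\]
The type is IV if $k=0$. Otherwise it is $\mathrm{VI}_h$ or $\mathrm{VII}_h$ with $h=-1/k^2$. Type III is the case $k^2=1$.

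With zero shift and a suitable lapse, the general homogeneous metric is
\[
e^{2\beta}(-d\tau^2+dx^2)+e^{\sigma}\,m(\vartheta+n\,dx,\ \vartheta+n\,dx).
\]
Here $\beta,\sigma\in\mathbb{R}$, $n\in\mathbb{R}^2$ and the positive definite matrix $m$ of determinant one depend only on $\tau$. We allow a fluid at rest with density $\mu=\mu_0e^{-\gamma(\beta+\sigma)}$ and pressure $(\gamma-1)\mu$, where $\mu_0$ is fixed and $0\le\gamma<2$. The case $\gamma=0$ is a cosmological constant.

We regard $m$ as a point of the hyperbolic plane, with metric $\frac12\operatorname{tr}(m^{-1}dm)^2$. Let $\xi$ be the Killing field whose flow is $m\mapsto e^{-x}e^{xA^T}me^{xA}$, and put
\[
s=\dot\sigma,\qquad \ell=\langle\dot m,\xi\rangle,\qquad F=|\xi|^2,\qquad K=|\dot m|^2 .
\]

The field equations are a special case of the equations for metrics with two commuting Killing fields \cite{Geroch}. Their mixed components say that the twist $j=e^{2\sigma-2\beta}m\dot n$ is constant and that $(1+A^T)j=0$. Hence $j=0$ unless $k^2=9$. We consider three cases.
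\begin{itemize}
\item[(a)] \emph{Vacuum:} $\mu_0=0$ and $j=0$. Put $M=0$.
\item[(b)] \emph{Source:} $\mu_0\ne0$ and $j=0$. Put $M=4\mu e^{2\beta}$, $B=0$ and $\epsilon=(2-\gamma)/4\neq0$.
\item[(c)] \emph{Exceptional vacuum:} $\mu_0=0$, $k=3$ and $j\ne0$. Put $B=\log m^{-1}(j,j)$, $M=e^{2\beta-3\sigma+B}$ and $\epsilon=1/2$.
\end{itemize}
The remaining equations are the evolution equations and the two constraints
\begin{gather*}
\dot s=1-s^2+\epsilon M,\qquad \nabla_\tau\dot m+s\dot m=\nabla_\xi\xi+\xi-\tfrac12M\nabla B,\\
2\dot\beta=s+\ell,\qquad K=3(s^2-1)+2s\ell-F-M.
\end{gather*}
The term $\xi$ is the non-potential force, and $2\dot\beta=s+\ell$ is a nonholonomic constraint. We denote by $\cS$ the manifold of initial data that satisfy the constraints, and by $X$ the evolution vector field. All arguments take place near generic points.

\subsection*{The Reduced Equations of Motion}

Define $z$ by $\nabla\xi=zJ$, where $J$ is rotation by a right angle. As for any Killing field of the hyperbolic plane, $\nabla z=-J\xi$ and the Hessian of $z$ is $z$ times the metric. Moreover $F=z^2+k^2$. In case (c) we have $\langle\nabla B,\xi\rangle=3$ and $\langle\nabla B,\nabla z\rangle=z$. With $y=\dot z$ it follows that $KF=y^2+\ell^2$ and
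\begin{equation}
\label{E:reduced}
\dot\ell=F-s\ell-3\delta M,\qquad \dot y=-sy+z(K-F-\delta M),
\end{equation}
where $\delta=1/2$ in case (c) and $\delta=0$ otherwise. Also $\dot M=fM$, with
\begin{equation}
\label{E:f}
f=(6\epsilon-2)s+2\epsilon\ell\quad\text{in case (b)},\qquad
f=\ell-2s+\frac{3\ell+zy}{F}\quad\text{in case (c)}.
\end{equation}
In terms of $v=\ell-sF$, the second constraint reads
\begin{equation}
\label{E:constraint}
v^2+y^2=F\big((s^2-1)(F+3)-M\big).
\end{equation}

Put $\zeta=iz$ and $Z=v+iy$. By \eqref{E:constraint}, the quantities $z,y,\ell,K$ are rational functions of $(s,\zeta,Z,M)$. Let $\cV$ be the three-dimensional space $M=0$, with coordinates $(s,\zeta,Z)$, and let $X_0$ be the vector field that the equations define on it.

The \emph{reduced space} $\cN$ has coordinates $(s,\zeta,Z,u)$, where $u=2\beta$ in case (a) and $u=\log M$ otherwise. The field $X$ projects to $\cN$, and we use the same letter for its projection. We have $\dot u=f$ if we set $f=s+\ell$ in case (a). The components of $X$ belong to the field
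\[
\cK=\C(s,\zeta,Z)\ \text{ in case (a)},\qquad \cK=\C(s,\zeta,Z,M)\ \text{ in cases (b), (c)}.
\]

Coordinates on the fibers of $\cS\to\cN$ are $\sigma$, $n$, the flow parameter $\phi$ of $\xi$, and in case (c) also $\beta$. They are recovered by successive quadratures:
\begin{equation}
\label{E:fibers}
\dot\sigma=s,\qquad \dot\phi=\ell/F,\qquad 2\dot\beta=s+\ell,\qquad \dot n=e^{2\beta-2\sigma}m^{-1}j .
\end{equation}
The automorphisms of the group act by translating $n$ and by linear changes of $\vartheta$ that commute with $A$. The tangent spaces of the fibers are therefore spanned by vector fields that commute with $X$. In case (a) these are the infinitesimal automorphisms. In the other cases they are those combinations of infinitesimal automorphisms and constant rescalings of the metric that preserve $\mu_0$.

\subsection*{Hamiltonian Structures}

\begin{definition}
A \emph{Hamiltonian structure} is a closed two-form $\omega$, on an open subset of $\cS$, whose kernel contains $X$ and is contained in the span of $X$ and the infinitesimal automorphisms.
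\end{definition}

This is what a Hamiltonian or Lagrangian formulation induces on its constraint manifold when its only degeneracies are time reparametrization and automorphisms. In class A the canonical form is an example. The definition does not prescribe which automorphisms count as gauge. It also allows the two devices used to Hamiltonize nonholonomic systems: rescaling $X$, and adding to the two-form a term that annihilates $X$, see \cite{EKMR,GarciaNaranjo}.

A complex-valued analytic function on an open subset of $\cS$ is \emph{Liouvillian} if it lies in a finite tower of fields over the rational functions of the coordinates, where each step adjoins a function $g$ of one of two kinds. Either $g$ is algebraic over the previous field, or one of $dg$, $dg/g$ has its coefficients in that field. The same class is obtained if the metric components and their velocities are used as coordinates. We call a model \emph{Hamiltonizable} if it has a Hamiltonian structure with Liouvillian coefficients.

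\section{Reduction of Hamiltonian Structures}
\label{S:reduction}

An \emph{invariant hyperplane field} of a vector field $X$ is a nonzero one-form $\Theta$ such that
\begin{equation}
\label{E:hyperplane}
\Theta(X)=0,\qquad \Theta\wedge\Lie_X\Theta=0 .
\end{equation}
These conditions are unchanged when $\Theta$ is multiplied by a function.

\begin{theorem}
\label{T:reduction}
If the model is Hamiltonizable, then $X$ has an invariant hyperplane field on $\cN$ whose coefficients are algebraic over $\cK$.
\end{theorem}

\begin{proof}
Let $\omega$ be a Liouvillian Hamiltonian structure, and let $Y_1,\dots,Y_r$ be the symmetry fields that span the fibers. Their span has codimension three in the symplectic vector space $T\cS/\ker\omega$. It is therefore odd-dimensional there, and $\omega$ is degenerate on it.

The functions $\omega(Y_a,Y_b)$ are Liouvillian first integrals, so the kernel of this matrix has a basis whose entries are Liouvillian first integrals. By the degeneracy just noted, one of the corresponding fields $Y=\sum c_aY_a$ satisfies $\Theta=\ii_Y\omega\ne0$. The form $\Theta$ annihilates $X$ and the fibers, and $\Lie_X\Theta=0$. Thus it is a combination of $ds,d\zeta,dZ,du$ whose coefficients are Liouvillian functions on $\cS$.

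For such a form, equations \eqref{E:hyperplane} are polynomial equations over $\cK$ in the coefficients and their derivatives along $X$. By \eqref{E:fibers}, the coefficients lie in a tower of algebraic extensions, integrals and exponentials of integrals over the ordinary differential field $(\cK,X)$. We descend this tower by the usual specialization argument.

Suppose that \eqref{E:hyperplane} has a nonzero solution over the algebraic closure of $\cE(g)$, where $g$ is transcendental over the differential field $\cE\supset\cK$ and $Xg$ or $Xg/g$ lies in $\cE$. Expand the coefficients as Puiseux series in $1/g$ over $\overline\cE$, and divide $\Theta$ by a coefficient of highest degree. The derivation $X$ preserves the series of degree at most zero and commutes with taking their constant terms. Hence the constant terms form a nonzero solution over $\overline\cE$. After finitely many steps we reach $\overline\cK$.
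\end{proof}

\section{The Action of the Sixth Painlev\'e Equation}
\label{S:painleve}

\subsection*{Symmetries and Irreducibility}

The sixth Painlev\'e equation is the vector field $D=\partial_t+H_p\partial_q-H_q\partial_p$, where
\begin{align*}
t(t-1)H={}&q(q-1)(q-t)p^2+\alpha_2(\alpha_1+\alpha_2)(q-t)\\
&-\big(\alpha_4(q-1)(q-t)+\alpha_3q(q-t)+(\alpha_0-1)q(q-1)\big)p
\end{align*}
and $\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1$. We write parameters as $\alpha=(\alpha_0,\alpha_1,\alpha_3,\alpha_4)$. For a tangent vector $c$ to the parameter space we put $c_i=d\alpha_i(c)$.

We recall Okamoto's symmetries \cite{Okamoto} in the form given in \cite{NoumiYamada}. Let $r_2=-(1,1,1,1)$ and $r_i=2\,\partial/\partial\alpha_i$ for $i\ne2$. Put
\[
f_0=q-t,\qquad f_1=1,\qquad f_2=p,\qquad f_3=q-1,\qquad f_4=q .
\]
The birational map $S_i$ sends $\alpha$ to $\alpha-\alpha_ir_i$. For $i=0,3,4$ it also replaces $p$ by $p-\alpha_i/f_i$, and for $i=2$ it replaces $q$ by $q+\alpha_2/p$. These maps preserve $D$ and generate the affine Weyl group of type $D_4$, whose walls are
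\begin{equation}
\label{E:walls}
\alpha_i\in\Z\quad(i\ne2),\qquad \pm\alpha_0\pm\alpha_1\pm\alpha_3\pm\alpha_4\in2\Z+1 .
\end{equation}
Let $R(\alpha)\subset\C^4$ be the span of the normal vectors of the walls through $\alpha$.

Order $\C$ lexicographically by real and imaginary parts, and call $\alpha$ \emph{dominant} if all five $\alpha_i$ are non-negative. Every orbit contains a dominant point. At such a point the $r_i$ with $\alpha_i=0$ form a basis of $R(\alpha)$.

\begin{theorem}[Cantat--Loray]
\label{T:CL}
For every $\alpha$, the field $D$ has no invariant hyperplane field with algebraic coefficients. In particular, its algebraic first integrals are constant.
\end{theorem}

The statement in \cite[Theorem D]{CantatLoray} is that the modular group $\Gamma_2^*$ preserves no singular holomorphic foliation or web on the cubic surface of monodromy data. This group contains the nonlinear monodromy group with finite index. By the Riemann--Hilbert correspondence, the branches of an algebraic invariant hyperplane field, together with finitely many translates, would define such a web.

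\subsection*{Invariant Surfaces}

Let $\lambda=p\,dq-H\,dt$. We shall use four charts $(x_i,p_i)$, namely
\[
(x_i,p_i)=(f_i,p)\quad(i=0,3,4),\qquad (x_1,p_1)=\big(1/q,\,-q(qp+\alpha_2)\big).
\]
Substitution gives
\begin{equation}
\label{E:charts}
\begin{gathered}
\lambda=\delta_{i1}\,\alpha_2\,d\log x_i+p_i\,dx_i-H_i\,dt,\\
H_i=U_i\,p_i(x_ip_i-\alpha_i)+V_i\,x_ip_i+W_i .
\end{gathered}
\end{equation}
Here $U_i,V_i,W_i$ are polynomials in $x_i$ and $\alpha$ over $\C(t)$, and $U_i\ne0$ at $x_i=0$.

An \emph{invariant surface} is an irreducible algebraic surface in $(q,p,t)$-space that is tangent to $D$ and on which $t$ is not constant. The next proposition is part of Watanabe's classification \cite{Watanabe}. We include a short proof.

\begin{proposition}
\label{P:surfaces}
If $\alpha$ is dominant, every invariant surface is of the form $f_i=0$ with $\alpha_i=0$.
\end{proposition}

\begin{proof}
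If the equation of the surface does not involve $p$, then $Dq$ must be independent of $p$ on it. So $q$ is $0$, $1$ or $t$, and \eqref{E:charts} shows that the corresponding $\alpha_i$ vanishes.

Otherwise $p$ is an algebraic function of $(q,t)$, of some degree $d\ge1$, and invariance means that $\lambda$ is closed on the surface. Suppose that a branch of $p$ has a pole of order $\nu>0$ along $q=a(t)$, and put $x=q-a(t)$. In the coordinates $(x,t)$ we have $\partial_tp+\partial_x(H-a'p)=0$, whence
\[
H-a'p=O(1)+O(x^{1-\nu}).
\]
If $a$ is not $0$, $1$ or $t$, the left side has a pole of order $2\nu$, which is impossible. In the four charts the same estimate gives $p_i(x_ip_i-\alpha_i)=O(1)+O(x_i^{1-\nu})$. So on each branch at $x_i=0$ one of the following holds:
\[
p_i=O(1);\qquad \alpha_i=0\text{ and }p_i=O(x_i^{-1/2});\qquad \alpha_i\ne0\text{ and }p_i\sim\alpha_i/x_i .
\]

Let $d_i$ be the number of branches of the third kind. The residue theorem, applied for fixed $t$ to the sum of the branches of $p\,dq$, gives
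\[
d\cdot\alpha_2+\sum_{i\neq2}d_i\alpha_i=0 .
\]
By dominance, $\alpha_2=0$ and all $d_i=0$. At most three of the other four parameters vanish, since their sum is one. The product of the branches of $p\,dq$ is then a rational $d$-differential on the sphere whose poles have total order at most $3d/2<2d$. It must vanish, so the surface is $p=0$.
\end{proof}

\begin{corollary}
\label{C:count}
For every $\alpha$ there are at most $\dim R(\alpha)$ invariant surfaces.
\end{corollary}

\begin{proof}
Consider the number of invariant surfaces, increased by one if $\alpha_1=0$. At a dominant point it is at most $\dim R(\alpha)$. It suffices to show that each $S_i$ with $\alpha_i\neq0$ preserves this number. The map $S_i$ is an isomorphism away from $f_i=0$. For $i\neq2$ this set is not an invariant surface, and the condition $\alpha_1=0$ is preserved. For $i=2$ it is invariant exactly when $\alpha_1+\alpha_2=0$, and $S_2$ interchanges $\alpha_1$ and $\alpha_1+\alpha_2$.
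\end{proof}

\subsection*{Elementary Quadratures}

For a rational function $g(q,p,t)$, write $g\equiv0$ if $g=\eta(D)$ for some closed rational one-form $\eta$. Functions of $t$ and logarithmic derivatives along $D$ have this property. Let $L=\lambda(D)$ be the Lagrangian, and let $\chi(c)$ be the derivative of $H$ with respect to the parameters in the direction $c$.

\begin{theorem}
\label{T:action}
For $e\in\C$ and $c\in\C^4$, we have $eL+\chi(c)\equiv0$ if and only if $e=0$ and $c\in R(\alpha)$.
\end{theorem}

\begin{proof}
Regard $\lambda$ as a form in $(q,p,t,\alpha)$. Then $\chi=\ii_Dd\lambda$, a combination of the $d\alpha_i$. From the definition of $S_i$,
\[
S_i^*\lambda=\lambda-\alpha_i\,d\log f_i+\delta_{i2}\,d\alpha_2+a_i\,dt
\]
for some function $a_i$ that is polynomial in $\alpha$. Since $S_i$ preserves $D$, the function $a_i$ does not depend on $q$ or $p$. Consequently $S_i^*L\equiv L$ and
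\[
S_i^*\chi=\chi+(D\log f_i)\,d\alpha_i-d_\alpha a_i .
\]
The assertion is thus invariant under the Weyl group, and we may take $\alpha$ dominant.

If $\alpha_i=0$, then $S_i$ fixes $(q,p,t,\alpha)$ and reverses $r_i$. Evaluating the last formula on $r_i$ gives
\begin{equation}
\label{E:root}
\chi(r_i)=-D\log f_i+\text{a function of }t .
\end{equation}
This proves that the condition is sufficient.

Conversely, suppose that $eL+\chi(c)=\eta(D)$. Every closed rational one-form can be written as $\eta=dG+\sum a_g\,d\log g$, with $G$ rational, $a_g$ constant and $g$ irreducible polynomials. Consider a surface $g=0$ that is not invariant and on which $t$ is not constant. The function $\eta(D)$ is regular along it. A pole of $G$ there would give $DG$ a pole of order at least two, so $G$ is regular there, and then $a_g=0$. By proposition \ref{P:surfaces} and \eqref{E:root}, after changing $c$ by an element of $R(\alpha)$ we obtain
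\[
eL+\chi(c)=DG+\text{a function of }t .
\]
Hence $eL+\chi(c)$ has zero residue at the movable poles of a generic solution.

We compute these residues in the standard coordinates of Okamoto's space of initial conditions, $x_i=a(\alpha_i-ab)$, $p_i=1/a$. In them
\begin{gather*}
p_i\,dx_i=\alpha_i\,d\log a-2b\,da-a\,db+d\alpha_i,\\
H_i=-U_ib+V_i(\alpha_i-ab)+W_i .
\end{gather*}
So $D$ is regular in $(a,b,t)$ and transverse to $a=0$. A term $\alpha_j\,d\log g$ in $\lambda$ contributes $(e\alpha_j-c_j)D\log g$ to $eL+\chi(c)$, and the regular terms contribute no residue. The solutions that cross $a=0$ therefore give
\[
e\alpha_i=c_i\qquad(i=0,3,4).
\]

Now take $i=1$. If $\alpha_1=0$, then $x_1$ has a double zero at a generic crossing, and we get $e(\alpha_1+2\alpha_2)=c_1+2c_2$. If $\alpha_1\ne0$, the zero is simple and we get $e(\alpha_1+\alpha_2)=c_1+c_2$. In this second case $D$ is also transverse to $x_1=0$ in the chart $(x_1,p_1)$, which gives $e\alpha_2=c_2$.

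In both cases, adding the relations yields $e=c_0+c_1+2c_2+c_3+c_4=0$. Then $c_0=c_3=c_4=0$, so $c$ is a multiple of $r_1$, and $c=0$ unless $\alpha_1=0$. Thus $c\in R(\alpha)$.
\end{proof}

\section{The Vacuum Models}
\label{S:vacuum}

\subsection*{The Dynamics Modulo Scale}

On $\cV$, equations \eqref{E:reduced} become
\begin{equation}
\label{E:vacuum}
\dot v=-sv-2szy,\qquad \dot y=-sy+2szv+(s^2-1)z(2F+3).
\end{equation}
Generic real points have $s^2>1$, and we write $d\tau$ for $ds/(1-s^2)$. Let $\psi$ be the argument of $Z$. By \eqref{E:constraint},
\[
\ell=sF+\sqrt{(s^2-1)F(F+3)}\,\cos\psi,\qquad F=z^2+k^2 .
\]

\begin{proposition}
\label{P:scale}
The field $X_0$ is given by Hamilton's equations $\dot\psi=\partial_z\ell$, $\dot z=-\partial_\psi\ell$. The form $\lambda_0=z\,d\psi-\ell\,d\tau$ satisfies
\begin{gather}
\label{E:defect}
\ell-\lambda_0(X_0)=2k^2s+\frac{k^2v}{F}+\frac{\kappa^2v}{F+3},\\
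\label{E:omega0}
d\lambda_0=\ii_{X_0}\frac{ds\wedge d\zeta\wedge dZ}{(s^2-1)Z}.
\end{gather}
\end{proposition}

\begin{proof}
We have $\dot z=y=-\partial_\psi\ell$. By \eqref{E:vacuum},
\[
\dot\psi=\frac{v\dot y-y\dot v}{v^2+y^2}=2sz+zv\Big(\frac1F+\frac1{F+3}\Big)=\partial_z\ell .
\]
Formula \eqref{E:defect} follows from $z^2=F-k^2=F+3-\kappa^2$. Formula \eqref{E:omega0} is the identity $d\lambda_0=\ii_{X_0}(d\tau\wedge dz\wedge d\psi)$.
\end{proof}

\subsection*{A Change of Coordinates}

Define birational coordinates on $\cV$ by
\begin{equation}
\label{E:change}
t=\frac{s+1}{s-1},\qquad q=-\frac{Z}{(s-1)F},\qquad \zeta=\kappa-2qp .
\end{equation}
Then $\dot t=2t$, and \eqref{E:vacuum} becomes
\begin{align*}
t(t-1)\frac{dq}{dt}&=\frac{(t-1)q}{2}-\zeta(q-1)(q-t),\\
t(t-1)\frac{d\zeta}{dt}&=\frac{t(F+3)}{2q}-\frac{qF}{2}.
\end{align*}
Since $F+3=-4qp(qp-\kappa)$, these are the Painlev\'e equations with
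\[
\alpha=(\tfrac12,\,k,\,\tfrac12,\,\kappa),\qquad \alpha_2(\alpha_1+\alpha_2)=\tfrac14(\kappa^2-k^2)=\tfrac34 .
\]
In other words $X_0=2tD$. For the vector $b=(0,k,0,\kappa)$ we find
\begin{align*}
(t-1)\ell&=4(q-1)(q-t)p(qp-\kappa)+3(q-t-1),\\
t(t-1)L&=q(q-1)(q-t)p^2-\tfrac34(q-t),\\
t(t-1)\chi(b)&=-\kappa(q-1)(q-t)p+\tfrac32(q-t).
\end{align*}
Therefore
\begin{equation}
\label{E:ell}
\frac{\ell}{4t}\equiv L+\chi(b).
\end{equation}

\subsection*{The Obstruction}

\begin{proposition}
\label{P:obstruction}
Let $f$ be a rational function on $\cV$ such that $(f-C\ell)/t\equiv0$ for a constant $C\ne0$. Suppose that $X_0+f\partial_u$ has an invariant hyperplane field $a\,du+\theta$, where the function $a$ and the one-form $\theta$ are algebraic on $\cV$. Then $k^2=1$. Moreover $a\ne0$, and $d(\theta/a)$ is a nonzero constant multiple of $d\lambda_0$.
\end{proposition}

\begin{proof}
By theorem \ref{T:CL} we have $a\ne0$, so we may take $a=1$. The Lie derivative of $du+\theta$ contains no $du$, so it vanishes. Hence $\theta(X_0)=-f$ and $\ii_{X_0}d\theta=0$. It follows that $d\theta=C'd\lambda$, where $C'$ is an algebraic first integral, and thus a constant. For the same reason $d\lambda$ is a constant multiple of $d\lambda_0$.

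Let $\bar\theta$ be the average of the conjugates of $\theta$. Then $\bar\theta-C'\lambda$ is closed and rational, and its value on $D$ is $-f/(2t)-C'L$. By \eqref{E:ell},
\[
(2C+C')L+\chi(2Cb)\equiv0 .
\]
Theorem \ref{T:action} gives $C'=-2C\ne0$ and $b\in R(\alpha)$.

Project $\C^4$ onto its second and fourth coordinates. By \eqref{E:walls}, the normal of a wall through $\alpha$ projects to a multiple of $(1,0)$, $(0,1)$, $(1,1)$ or $(1,-1)$. In these four cases $k$, $\kappa$, $k+\kappa$ or $k-\kappa$, respectively, is an integer. The nonzero vector $(k,\kappa)$ lies in the span of the directions that occur.

If only one direction occurred, we would have $\kappa=0$ with $k\in\Z$, or $k=0$ with $\kappa\in\Z$, or $\kappa=\pm k$. Each contradicts $\kappa^2-k^2=3$. So two directions occur, and then $\kappa+k$ and $\kappa-k$ are both integers. Their product is $3$, so their difference $2k$ is $\pm2$.
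\end{proof}

\subsection*{Hamiltonization of Type III}

Let $k=1$ and $\kappa=2$, and put $N=sF(F+3)+(F+1)v+zy$. From \eqref{E:constraint}, \eqref{E:vacuum} and $z^2=F-1$ we get
\[
\dot N=szy(2F+3)+sv(F-3)+2zyv-v^2+(s^2-1)(F-1)(2F+3).
\]
By \eqref{E:reduced}, the derivative of $y+z\ell$ is $-s(y+z\ell)+zK+y\ell$. Both expressions factor on $\cV$:
\begin{equation}
\label{E:darboux}
X_0\log N=\frac{zy(2F+3)+v(F-3)}{F(F+3)},\qquad X_0\log(y+z\ell)=\frac{zy+v}{F}.
\end{equation}
Since $\dot F=2zy$, it follows that
\begin{equation}
\label{E:Phi}
X_0\log\Phi=\frac vF+\frac{4v}{F+3},\qquad\text{where}\quad \Phi=\frac{N^2(y+z\ell)^3}{F^{5/2}(F+3)} .
\end{equation}

\begin{theorem}
\label{T:vacuum}
In case (a), the model is Hamiltonizable if and only if it is of type III. For type III a Hamiltonian structure is
\[
\omega=d\Big(e^{\sigma}\sqrt{s^2-1}\,\big(2\,d\beta-3\,d\sigma-\lambda_0-d\log\Phi\big)\Big).
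\]
\end{theorem}

\begin{proof}
Necessity follows from theorem \ref{T:reduction} and proposition \ref{P:obstruction}, with $f=s+\ell$.

For type III write $\omega=d(\rho\,\Theta)$ with $\rho=e^\sigma\sqrt{s^2-1}$. We have $X\rho=0$ and $\ii_Xd\Theta=-\ii_Xd\lambda_0=0$. By \eqref{E:defect} and \eqref{E:Phi},
\[
\Theta(X)=\ell-2s-\lambda_0(X_0)-X_0\log\Phi=0 .
\]
Hence $\ii_X\omega=0$. Moreover $\omega\wedge\omega=-2\rho\,d\rho\wedge\Theta\wedge d\lambda_0\ne0$. So $\omega$ has rank four in the five variables $(s,z,\psi,\beta,\sigma)$. Its kernel on $\cS$ is spanned by $X$ and the directions of $\phi$ and $n$, which are tangent to the orbits of the automorphisms.
\end{proof}

This form is defined on a dense open subset of $\cS$. It has a pole along the invariant hypersurface $y+z\ell=0$.

\section{Models with a Source and the Exceptional Model}
\label{S:source}

\subsection*{The Limit $M\to0$}

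Suppose, in case (b) or (c), that $\Theta$ is an invariant hyperplane field that is algebraic over $\cK$. Expand its coefficients in the coframe $ds,d\zeta,dZ,du$ as Puiseux series in $M$:
\begin{equation}
\label{E:leading}
\Theta=M^r\big(a\,du+\theta+\text{higher powers of }M\big),\qquad a\,du+\theta\neq0 .
\end{equation}

\begin{proposition}
\label{P:limit}
The conclusions of proposition \ref{P:obstruction} hold for $a\,du+\theta$. In particular we are in case (b), and the type is III.
\end{proposition}

\begin{proof}
The components of $X$ are regular at $M=0$, and $dM=M\,du$. The leading terms of \eqref{E:hyperplane} therefore show that $a\,du+\theta$ is an invariant hyperplane field of $X_0+f|_{M=0}\,\partial_u$. It remains to check the hypothesis on $f$.

In case (b) it holds with $C=2\epsilon$, by \eqref{E:f}. In case (c) we have
\[
f-\ell=s+\frac{(z-3i)\,y}{F}+\frac{3Z}{F}.
\]
The first two terms are the values on $X_0$ of the closed forms $s\,d\tau$ and $(z-3i)\,dz/F$. For the third, \eqref{E:change} gives
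\[
\frac{3Z}{tF}=-\frac{6q}{t(t-1)}\equiv2\chi(r_1),\qquad\text{since}\quad\chi(r_1)=-\frac{\alpha_1(q-t)}{t(t-1)} .
\]
As $\alpha_1=3$ is a wall, $\chi(r_1)\equiv0$ by theorem \ref{T:action}. So the hypothesis holds with $C=1$.
\end{proof}

\subsection*{Type III with a Source}

We now take case (b) with $k=1$ and $\kappa=2$, and work in the complex space $(s,\zeta,Z,M)$ with $Z\ne0$, where $X$ is regular. On the invariant surface $\Sigma=\{s=1,\ M=0\}$ we have
\[
\dot\zeta=Z/2,\qquad \dot Z=(2\zeta-1)Z .
\]
The function $I=Z/2-\zeta^2+\zeta$ is a first integral on $\Sigma$. There $\ell=1+I-\zeta$, and so
\begin{equation}
\label{E:fSigma}
f+2=2\epsilon(4+I-\zeta).
\end{equation}

\begin{proposition}
\label{P:nohyper}
The only irreducible invariant algebraic hypersurface that contains $\Sigma$ is $M=0$.
\end{proposition}

\begin{proof}
We first list the invariant surfaces of $X_0$. Put $G_\pm=Z+(s\pm1)(1+\zeta)(2-\zeta)$. On $\cV$ we have
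\[
2ZN=(1-\zeta)(2+\zeta)\,G_+G_- ,
\]
while on $\Sigma$
\[
G_-=Z,\qquad G_+=2(I+2),\qquad i(y+z\ell)=I(1+\zeta).
\]
By \eqref{E:darboux} we obtain three distinct invariant surfaces: $G_-=0$, $G_+=0$, and a component of $y+z\ell=0$ through the curve $I=0$. By \eqref{E:walls} we have $\dim R(\alpha)=3$, so corollary \ref{C:count} shows that the Painlev\'e equation has no others. The map \eqref{E:change} is an isomorphism onto its image where $(s^2-1)FZ\ne0$. We conclude that $\Sigma$ is the only irreducible algebraic surface of $\cV$ that is tangent to $X_0$ and contains the curve
\[
\Gamma=\{I=-6\}\subset\Sigma .
\]

Suppose now that an irreducible polynomial $\Delta$, not proportional to $M$, defines an invariant hypersurface containing $\Sigma$. Write $\Delta|_{M=0}=(s-1)^dU$, with $d\ge1$ and $U$ not divisible by $s-1$. The zero set of $U$ is tangent to $X_0$, so $U$ does not vanish identically on $\Gamma$. Expand
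\[
\Delta/U=(s-1)^d\big(1+Mg+O(M^2)\big).
\]
Here $g$ is rational on $\cV$, and $(s-1)^dg$ is regular at generic points of $\Gamma$. By invariance, $X\log(\Delta/U)$ is regular at generic points of $\Sigma$. Its coefficient of $M$ is
\[
X_0g+fg+\frac{\epsilon d}{s-1}.
\]
Thus $g$ has a pole along $\Sigma$, say $g=(s-1)^{-e}\big(g_1+O(s-1)\big)$ with $e\geq1$. The function $g_1$ is rational and nonzero on $\Sigma$, and regular at generic points of $\Gamma$.

If $e>1$, then $X_0g_1+(f+2e)g_1=0$ on $\Sigma$. Let $\nu$ be the order of $g_1$ along $Z=0$. Dividing by $g_1$ and letting $Z\to0$ gives
\[
\nu(2\zeta-1)+2\epsilon(4-\zeta^2)+2e-2=0
\]
identically in $\zeta$. This is impossible because $\epsilon\ne0$.

If $e=1$, then $X_0g_1+(f+2)g_1=-\epsilon d$. On $\Gamma$ we have $\dot\zeta=(\zeta-3)(\zeta+2)$. By \eqref{E:fSigma}, the restriction of $g_1$ to $\Gamma$ is a rational solution of
\[
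(\zeta-3)\frac{dg_1}{d\zeta}-2\epsilon g_1=-\frac{\epsilon d}{\zeta+2}.
\]
At $\zeta=-2$ the left side is either regular or has a pole of order at least two. This is again a contradiction.
\end{proof}

\begin{theorem}
\label{T:source}
In cases (b) and (c), the model is never Hamiltonizable.
\end{theorem}

\begin{proof}
Otherwise theorem \ref{T:reduction} provides an algebraic invariant hyperplane field $\Theta$. By proposition \ref{P:limit} we are in case (b) with type III, and the leading term of $\Theta\wedge d\Theta$ is nonzero. This three-form is annihilated by $X$. Multiplying $\Theta$ by an algebraic function, we can therefore arrange that
\begin{equation}
\label{E:normal}
\Theta\wedge d\Theta=\ii_X\Omega,\qquad \Omega=du\wedge ds\wedge d\zeta\wedge dZ .
\end{equation}

It follows that $\Lie_X\Theta=\frac12(\operatorname{div}_\Omega X)\,\Theta$. Along the trajectories of $X$ this is a linear differential equation with regular coefficients. Hence every branch of $\Theta$ extends holomorphically across a hypersurface at those generic points where $X$ is transverse to it. So $\Theta$ can ramify or have poles only along invariant hypersurfaces.

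By proposition \ref{P:nohyper}, the only one of these singular hypersurfaces through a generic point of $\Sigma$ is $M=0$. Near such a point, the coefficients of the expansion \eqref{E:leading} are consequently single-valued holomorphic functions of $(s,\zeta,Z)$. In particular this is true of $a$.

On the other hand, the leading terms containing $du$ in \eqref{E:normal} give $r=0$ and
\[
a^2\,d(\theta/a)=-\ii_{X_0}(ds\wedge d\zeta\wedge dZ).
\]
By proposition \ref{P:limit} and \eqref{E:omega0}, the function $a^2$ is a nonzero constant multiple of $(s^2-1)Z$. This has a simple zero along $\Sigma$, so it is not the square of a holomorphic function there.
\end{proof}

\section{Final Remarks}
\label{S:final}

The hypothesis $\gamma<2$ cannot be dropped. For a stiff fluid we have $\epsilon=0$, and $M/(s^2-1)$ is a first integral. Take type IV and redefine $\kappa^2=3-M/(s^2-1)$. The calculation of proposition \ref{P:scale}, with $F+3$ replaced by $z^2+\kappa^2$, gives $\ell-\lambda_0(X)=\kappa\,\partial_\kappa\ell$ and $\ii_Xd\lambda_0=\partial_\kappa\ell\,d\kappa$. Hence
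\[
d\big(\kappa^{-1}(2\,d\beta-d\sigma-\lambda_0)\big)
\]
is a Liouvillian Hamiltonian structure. We have not classified the stiff models.

Our theorems also do not cover tilted fluids, several sources at once, or the exceptional model with a source. There the reduced space has dimension greater than four, and the parity argument of theorem \ref{T:reduction} would have to be replaced or supplemented. Finally, the results concern the phase space of the cosmological model itself. They do not exclude embedding the equations in a Hamiltonian system with additional, unphysical degrees of freedom, which can be done for any vector field.

\end{document}
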